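# An elementary proof of the Néron property of $\mathbb G_m$ over Prüfer schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cornut constructed a Néron model of $\mathbb G_m$ over any scheme, proved its mapping property over Prüfer schemes, and deduced a valuative criterion for characters of smooth groups. His proof rests on a theorem about content ideals that comes from Raynaud–Gruson theory. We replace that theorem by a short argument with monomials and obtain a self-contained proof of all three results. The criterion for characters is proved for every flat group scheme of finite type.

## 1. The theorem

For a scheme $S$, let $\mathcal M_S$ be the sheaf of meromorphic functions [Kl], and let $\mathcal D_S=\mathcal M_S^\times/\mathcal O_S^\times$ be the sheaf of Cartier divisors. We use only that $\mathcal M_S$ is an $\mathcal O_S$-algebra whose stalk at $s$ is a localization of $\mathcal O_{S,s}$ at a set of nonzerodivisors. As in [Co], $S$ is *Prüfer* if all its local rings are valuation domains.

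**Theorem.** *Let $S$ be a scheme.*

**(A)** *There is an exact sequence of smooth commutative $S$-group schemes*
$$1\to\mathbb G_{m,S}\to\mathcal G\to\Pi\to1,$$
*where $\Pi$ is the étale group scheme attached to $\mathcal D_S$, and $\mathcal G=\mathbb G_{m,S}^{lft}$ is the torsor of generators of the tautological line bundle on $\Pi$. For every $h:T\to S$ there is a natural homomorphism $\theta_T:\mathcal G|_{T_{\rm Zar}}\to(h^*\mathcal M_S)^\times$.*

**(B)** *Suppose that $S$ is Prüfer. Then $\mathcal G$ is separated over $S$. Let $h:T\to S$ be smooth or, more generally, flat and locally of finite type with all local rings of its fibres domains. Then $h$ is convex, meaning that $\theta_T$ is an isomorphism. If moreover $S$ is integral with generic point $\eta$, then $\mathcal G_\eta=\mathbb G_{m,\eta}$, and restriction is a bijection*
$$\mathcal G(T)\xrightarrow{\ \sim\ }\mathbb G_m(T_\eta).$$

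**(C)** *Let $G$ be a flat $S$-group scheme of finite type, and let $V$ be a valuation ring over $S$ with fraction field $K$. Every character $\chi$ of $G_K$ extends uniquely to a character of $G_V$. In particular, $\chi(G(V))\subset V^\times$.*

### Earlier work

Over a discrete valuation ring, $\mathcal G$ is the classical Néron lft-model [BLR, §10.1]. A general sheaf-theoretic construction is sketched in [SGA7, VIII, §6]. Cornut [Co] proved (A), the convexity and mapping property in (B) for smooth $h$, separatedness for locally coherent Prüfer $S$, and (C) for smooth finitely presented $G$. Kaib and Werner [KW] have since constructed Néron lft-models of semi-abelian varieties, after a finite separable extension, over henselian valuation rings whose non-generic residue fields are algebraically closed.

Cornut's proof of convexity uses three external results:

1. the existence of content ideals in flat local algebras essentially of finite type over a valuation ring [SP, Tag 0ASX];
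2. Sheldon's theorem on prime ideals in GCD-domains [Sh];
3. the ascent of normality along smooth morphisms.

The difficulty lies in the first. It says that every nonzero element is a constant times an element that is nonzero on the closed fibre. Granting it, convexity follows as Gauss's lemma does. Its proof passes to the henselization, using that the value group does not change, and then applies the structure theory of flat modules of Raynaud and Gruson [RG]. Moret-Bailly's closely related theorem on weakly unramified extensions [MB, §§3–4] also goes through henselization and [RG]. I know of no earlier proof of (B) without input of this kind.

### What is new

We prove a weaker substitute for content, Lemma 2, in which the closed fibre is replaced by a fibre that depends on the element. This freedom makes the lemma elementary, and the weaker statement is enough.

- The proof of (B) uses none of the three results above. It also needs no henselization, completion, Noetherian approximation or local structure theorem for smooth morphisms.
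- Part (C) follows directly from the same lemma, with no use of Néron models, separatedness or component groups. This removes the smoothness hypothesis of [Co].
- Separatedness is read off from the charts of $\mathcal G$, with no coherence hypothesis.

The ingredients are familiar. Lemma 1 uses Macaulay's standard monomials, in the spirit of the lifting of orthonormal bases in rigid geometry [BGR, §2.7]. The ring of multipliers in Lemma 2 is a standard invariant of modules over valuation rings [FS]. Our definition of $\mathcal G$ is a description that Cornut derives in [Co, §4.2].

### Prerequisites

Besides basic facts on localization and schemes, we use the following.

- The ideals of a valuation ring $V$ are totally ordered. For a prime $\mathfrak p$, both $V/\mathfrak p$ and $V_{\mathfrak p}$ are valuation rings. Every ring between $V$ and its fraction field is some $V_{\mathfrak p}$ [Ma, §10].
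- Hilbert's basis theorem, and its monomial case, Dickson's lemma: every set of monomials in finitely many variables has a finite subset such that each member of the set is a multiple of a member of the subset.
- A smooth morphism is flat and locally of finite type, and the local rings of its fibres are regular, hence domains.

## 2. Primitive multiples

From now on, $V$ is a valuation ring with fraction field $K$, and $\kappa(\mathfrak p)$ is the fraction field of $V/\mathfrak p$. Flat modules over a domain are torsion-free. So for a flat $V$-algebra $B$ we have
$$B\subset B_K:=B\otimes_VK,\qquad B/\mathfrak pB\subset B\otimes_V\kappa(\mathfrak p).\tag{1}$$
An algebra is *essentially of finite type* if it is a localization of a finitely generated algebra.

**Lemma 1.** *Let $W$ be a valuation ring with maximal ideal $\mathfrak n\ne0$, let $C$ be a $W$-algebra, and let $x_1,\dots,x_r\in C$. There are a nonzero $\pi\in\mathfrak n$ and a family $E$ of monomials in the $x_i$, linearly independent in $C/\mathfrak nC$ over $W/\mathfrak n$, such that*
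$$W[x_1,\dots,x_r]\subset\sum_{e\in E}We+\pi C.$$

*Proof.* Order the formal monomials by degree and then lexicographically. This is a well-ordering compatible with multiplication. Call a monomial $\mu$ *reducible* if, in $C$,
$$\mu\in\sum_{\nu<\mu}W\nu+\mathfrak nC.\tag{2}$$
Let $E$ consist of the other monomials. They are linearly independent modulo $\mathfrak nC$, since the largest monomial in a nontrivial relation would be reducible.

By Dickson's lemma, every reducible monomial is a multiple of one of finitely many reducible monomials $\mu_1,\dots,\mu_s$. Their relations (2) involve only finitely many elements of $\mathfrak n$. So these relations hold with $\pi C$ in place of $\mathfrak nC$, for a single nonzero $\pi\in\mathfrak n$. Multiplying them by monomials, we find that every reducible $\mu$ lies in $\sum_{\nu<\mu}W\nu+\pi C$. By induction along the ordering, every monomial lies in $\sum_{e\in E}We+\pi C$. ∎

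**Lemma 2.** *Let $B$ be a flat $V$-algebra essentially of finite type, and let $0\ne z\in B_K$. There are a prime $\mathfrak p$ of $V$ and an element $f\in K^\times z$ such that*
$$f\in B\smallsetminus\mathfrak pB,\qquad\text{and}\qquad f/c\in B\ \text{ for all }c\in K\smallsetminus\mathfrak p.$$

For example, if $B$ is a polynomial ring, then $\mathfrak p$ is the maximal ideal and $f$ is the primitive part of $z$. If $B=V[1/a]$, then $\mathfrak p$ is the largest prime not containing $a$.

*Proof.* Put $M=B\cap Kz$, which is nonzero, and
$$W=\{a\in K: aM\subset M\}.$$
This is a ring between $V$ and $K$, so $W=V_{\mathfrak p}$ for a prime $\mathfrak p$. If $c\in K\smallsetminus\mathfrak p$, then either $c\in V\smallsetminus\mathfrak p$ or $1/c\in V$, and in both cases $1/c\in W$. Hence any $f\in M\smallsetminus\mathfrak pB$ will do.

Suppose, for a contradiction, that $M\subset\mathfrak pB$. Then $\mathfrak p\neq0$. Put $C=B_{\mathfrak p}\subset B_K$, so that
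$$C\cap Kz=V_{\mathfrak p}M=M.$$
Choose $x_1,\dots,x_r\in B$ such that every element of $B$ is a unit times an element of $V[x_1,\dots,x_r]$. Lemma 1, applied to $W$ and $C$, gives $E$ and a nonzero $\pi\in\mathfrak pW$.

Let $f\in M$. For some $\varepsilon\in B^\times$ we have a finite sum
$$\varepsilon f=\sum_i a_ie_i+\pi b,\qquad a_i\in W,\quad b\in C,\quad e_i\in E\text{ distinct}.$$
We claim that $\pi$ divides every $a_i$ in $W$. Otherwise some $a_j\neq 0$ divides all the $a_i$ and satisfies $\pi/a_j\in\mathfrak pW$. Then $f/a_j$ lies in $C$, hence in $M$. By the linear independence of $E$ it does not lie in $\mathfrak pC$. This contradicts $M\subset\mathfrak pB$ and proves the claim.

Thus $f/\pi\in C\cap Kz=M$ for every $f\in M$. This says that $1/\pi\in W$, which is impossible since $\pi\in\mathfrak pW$. ∎

## 3. Units of the generic fibre

**Proposition 3.** *Let $V\to B$ be a flat local homomorphism of local rings, essentially of finite type. Suppose that the local rings of all fibres $B\otimes_V\kappa(\mathfrak p)$ are domains. Then:*

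*(a) $\mathfrak pB$ is prime for every prime $\mathfrak p$ of $V$;*

*(b) $B_K^\times=K^\times B^\times$.*

*Proof.* (a) The hypotheses pass to $V/\mathfrak p\to B/\mathfrak pB$, so by (1) it suffices to show that $B_K$ is a domain. It is a nonzero Noetherian ring whose local rings are domains, hence a finite product of domains. So we must show that any nonzero idempotent $e\in B_K$ equals $1$.

Apply Lemma 2 to $e$, obtaining a prime $\mathfrak q$ and $f=ce\in B\smallsetminus\mathfrak qB$. The ring $B/\mathfrak qB$ is reduced by (1), so
$$cf=f^2\notin\mathfrak qB.$$
Hence $c\notin\mathfrak q$, and therefore $e=f/c\in B$. Since $B$ is local, $e=1$.

(b) Let $u\in B_K^\times$. Apply Lemma 2 to $u$ and to $u^{-1}$, obtaining $(\mathfrak p,f)$ and $(\mathfrak q,g)$. Exchanging $u$ and $u^{-1}$ if necessary, assume that $\mathfrak p\subset\mathfrak q$. Then neither $f$ nor $g$ lies in $\mathfrak pB$. By (a), the constant
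$$c=fg\in K^\times$$
does not lie in $\mathfrak p$. Therefore $g^{-1}=f/c\in B$. So $g\in B^\times$, and $u\in K^\times g^{-1}$. ∎

## 4. The Néron model

### Proof of (A)

For $h:T\to S$, define a sheaf on $T$ by
$$\mathcal G_T=\big(\mathcal O_T^\times\times h^{-1}\mathcal M_S^\times\big)\big/\,h^{-1}\mathcal O_S^\times,$$
where $a\in h^{-1}\mathcal O_S^\times$ is embedded as $(h^\sharp a,a^{-1})$. Write $[\lambda,x]$ for the class of $(\lambda,x)$, and put $\theta_T[\lambda,x]=\lambda\otimes x$. There is an exact sequence, functorial in $T$,
$$1\to\mathcal O_T^\times\to\mathcal G_T\to h^{-1}\mathcal D_S\to1.\tag{3}$$
The rule $\mathcal G(T)=\Gamma(T,\mathcal G_T)$ defines a Zariski sheaf of commutative groups on $S$-schemes.

Let $\rho:\Pi\to S$ be the espace étalé of $\mathcal D_S$, with structure sheaf $\rho^{-1}\mathcal O_S$. Then $\rho$ is a local isomorphism, so $\Pi$ is an étale $S$-scheme. An $S$-morphism $T\to\Pi$ is just a continuous lift of $h$, that is, a section of $h^{-1}\mathcal D_S$. Thus $\Pi$ is a group scheme, and (3) gives the required exact sequence of Zariski sheaves.

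For $U\subset S$ open and $x\in\mathcal M_S^\times(U)$, the divisor of $x$ identifies $U$ with an open subscheme $U_x\subset\Pi$. These open subschemes cover $\Pi$. By (3), the preimage of $U_x$ in $\mathcal G$ is isomorphic to $\mathbb G_{m,U}$ through the chart
$$\lambda\longmapsto[\lambda,x].\tag{4}$$
So the Zariski sheaf $\mathcal G$ has an open cover by smooth $S$-schemes, and is itself a smooth $S$-scheme.

The tautological line bundle $\mathcal L\subset\rho^*\mathcal M_S$ is the subsheaf generated by $x$ on $U_x$. The map $[\lambda,x]\mapsto\lambda\otimes x$ identifies $\mathcal G$ with the torsor of generators of $\mathcal L$. The group law is then induced by multiplication in $\mathcal M_S$, and $\theta$ by the inclusion $\mathcal L\subset\rho^*\mathcal M_S$. So $(\mathcal G,\theta)$ is the pair defined in [Co]. ∎

### Proof of (B)

*Convexity.* Let $t\in T$ lie over $s\in S$. Put $V=\mathcal O_{S,s}$, $B=\mathcal O_{T,t}$ and $L=\mathcal M_{S,s}=\Sigma^{-1}V\subset K$. Then $V\to B$ satisfies the hypotheses of Proposition 3, and the stalk of $\theta_T$ at $t$ is
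$$(B^\times\times L^\times)/V^\times\longrightarrow(\Sigma^{-1}B)^\times,\qquad[\lambda,x]\mapsto\lambda x.$$
Inside $B_K$ we have $B\cap K=V$. Indeed, an element of $K\smallsetminus V$ is the inverse of a nonunit of $V$, and nonunits of $V$ remain nonunits in $B$. It follows that
$$B^\times\cap K^\times=V^\times,\qquad \Sigma^{-1}B\cap K=L.$$
The first equality gives injectivity. For surjectivity, let $u\in(\Sigma^{-1}B)^\times$. By Proposition 3, $u=\lambda x$ with $\lambda\in B^\times$ and $x\in K^\times$. Then $x^{\pm1}\in\Sigma^{-1}B\cap K=L$, so $x\in L^\times$.

*The mapping property.* Suppose that $S$ is integral. Then $\mathcal D_{S,\eta}=0$, so $\mathcal G_\eta=\mathbb G_{m,\eta}$. The sheaf $\mathcal M_S$ is the direct image of $\mathcal O_\eta$ under the affine morphism $\eta\to S$, so $h^*\mathcal M_S$ is the direct image of $\mathcal O_{T_\eta}$. Over $T_\eta$ we have $[\lambda,x]=[\lambda x,1]$. Hence, on global sections, the isomorphism $\theta_T$ is the restriction map $\mathcal G(T)\to\mathbb G_m(T_\eta)$.

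*Separatedness.* It suffices to show that the unit section is a closed immersion. As $S$ is Prüfer, the charts (4) with $x\in\mathcal O_S(U)$ or $x^{-1}\in\mathcal O_S(U)$ cover $\mathcal G$. For a $U$-scheme $Z$ and $\lambda\in\mathbb G_m(Z)$, we have $[\lambda,x]=1$ exactly when $x$ is a unit of $\mathcal O_S$ along the image of $Z$ and $\lambda x=1$. In the first kind of chart this is the closed condition $\lambda x=1$, and in the second it is the closed condition $\lambda=x^{-1}$, because either equation already forces $x$ to be a unit along the image of $Z$. ∎

## 5. Characters

### Proof of (C)

We may assume that $S=\operatorname{Spec}V$. By (1), a function on a flat $V$-scheme is determined by its restriction to the generic fibre. This gives uniqueness. It also reduces existence to showing that every character $\chi$ of $G_K$ extends to a *function* on $G$. Indeed, the extensions of $\chi$ and $\chi^{-1}$ are then mutually inverse, and the identity $\chi(xy)=\chi(x)\chi(y)$ persists on the flat scheme $G\times_VG$.

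Cover $G$ by finitely many affine opens, and let $Y=\operatorname{Spec}B$ be their disjoint union. Then $B$ is flat and finitely generated over $V$. A function on $G_K$ extends to $G$ as soon as its pullback to $Y_K$ lies in $B$, since the local extensions automatically agree on overlaps.

Let $z\in B_K$ be the pullback of $\chi$. It is nonzero because $\chi(1)=1$. Lemma 2 gives a prime $\mathfrak p$ and $f=cz\in B\smallsetminus\mathfrak pB$. Thus $c\chi$ extends to a function $F$ on $G$. Let $m:Y\times_VY\to G$ be induced by multiplication. Then $m^*F\in B\otimes_VB$, and since $\chi$ is a character,
$$f\otimes f=c\cdot m^*F.$$
By (1), $f$ has nonzero image in the vector space $B\otimes_V\kappa(\mathfrak p)$. So $f\otimes f$ has nonzero image in its tensor square $(B\otimes_VB)\otimes_V\kappa(\mathfrak p)$. Hence $c\notin\mathfrak p$, and therefore $z=f/c\in B$. So $\chi$ extends to $G$. ∎
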